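\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,indentfirst}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newtheorem{ques}[theo]{Question}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\O{{\cal O}}
\def\bU{{\bf U}}
\def\bW{{\bf W}}
\def\bG{{\bf G}}
\def\Ga{{\bf G}_a}
\def\Br{{\rm Br}}
\def\Hom{{\rm Hom}}
\def\Coker{{\rm Coker}}
\def\Hcris{{\rm H}^1_{\rm cris}}
\def\Nyg{{\rm F}^1_N}
\def\si{\sigma}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Which unipotent groups are Brauer groups of abelian varieties?}
\author{Claude}
\date{Autonomous unpublished manuscript}

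\begin{document}
\maketitle

\begin{abstract}
Modulo its divisible subgroup, the Brauer group of an abelian variety $A$ over an algebraically closed field of characteristic $p$ is a connected unipotent group $\bU_A$. We prove that a non-zero connected commutative unipotent group has a power isogenous to some $\bU_A$ if and only if it has the additive group as an isogeny factor. More precisely, this one condition decides which products of truncated Witt groups with large multiplicities occur. We deduce a classification of the abstract groups $\bU_A(k)$ up to finite summands. We also show that every product of the Witt groups of lengths $1,\ldots,e$ with all multiplicities large comes from a principally polarised abelian variety.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. This paper is about the following problem: which groups are Brauer groups of abelian varieties over $k$?

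We first recall what is known. For an abelian variety $A$, the maximal divisible subgroup $\Br(A)_{\rm div}$ is determined by the Newton polygon and the Picard number. The quotient $\Br(A)/\Br(A)_{\rm div}$ is the group of $k$-points of a connected commutative unipotent quasi-algebraic group $\bU_A$. The construction of this group goes back to Milne \cite{Mi} and Illusie--Raynaud \cite{IR}; see \cite[Introduction, Cor.~1.7]{GSY} for the case of abelian varieties. By \cite[Ch.~VII]{Se}, every connected commutative unipotent group $\bG$ is isogenous to a unique product of truncated Witt groups,
$$\bG\sim\prod_{j=1}^e\bW_j^{m_j},\qquad \bW_1=\Ga.$$
We call $(m_1,\ldots,m_e)$ the {\em type} of $\bG$ and put $r=m_1+\ldots+m_e$.

The main question of Grammatica, Skorobogatov and Yang \cite[Question 5.1]{GSY} is to find the types of $\bU_A$ for abelian varieties of dimension $g$. They computed $\dim(\bU_A)$, which is at most $g(g-1)/2$. For $p\neq2$ they bounded the exponent of $\bU_A$ and answered the question for $g\le3$. Zhang \cite{Zh} refined the bound on the exponent in the supersingular case. Yang \cite{Ya} determined the type when $A$ is supersingular with $a$-number $1$, and answered the question for $g=4$ and $g=5$, where there are $11$ and $30$ types. The types computed in \cite{GSY} have no gaps, that is, $m_j\neq0$ implies $m_{j-1}\neq0$, and \cite[Question 5.5]{GSY} asks whether this is always so. A parallel question about automorphism groups of truncated Barsotti--Tate groups was raised by Ding and Xiao \cite{DX}.

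We show that, once the multiplicities are large, the only restriction on the type is $m_1\neq 0$. Here are the results, all of which hold for every prime $p$.

\begin{itemize}
\item If $\bU_A\neq0$, then $\Ga$ is an isogeny factor of $\bU_A$, see Theorem \ref{additive}.

\item For each $e$ there is a constant $C$ such that a type $(m_1,\ldots,m_e)$ with $m_1\neq0$ occurs in dimension $g$ as soon as $g$ and all the non-zero $m_j$ are at least $Cr/\sqrt{m_1}$, see Theorem \ref{main}. In particular, a non-zero type whose non-zero entries are at least $Cr^{2/3}$ occurs if and only if $m_1\neq0$.

\item {\em A connected commutative unipotent group $\bG\neq0$ has a power isogenous to some $\bU_A$ if and only if $\Ga$ is an isogeny factor of $\bG$.} In this case $\bG^n$ occurs for all large $n$, and the least possible $\dim(A)$ has order of magnitude $\sqrt n$ (Corollary \ref{powers}). The passage to a power cannot be avoided (Remark \ref{small}).

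\item Up to a finite direct summand, the abstract groups $\Br(A)/\Br(A)_{\rm div}$ are exactly $0$ and the groups $k\oplus\bigoplus_{j\in\Sigma}W_j(k)$, where $\Sigma$ is an arbitrary finite subset of $\{2,3,\ldots\}$, see Corollary \ref{abstract}. So the answer to \cite[Question 5.5]{GSY} is negative. For instance, $\Ga^{112}\times\bW_3^{24}$ occurs in dimension $24$.

\item Every type in which all of $m_1,\ldots,m_e$ exceed a constant depending only on $e$ comes from a principally polarised abelian variety (Theorem \ref{pp}). Moreover, every $\bG$ has a power isogenous to $p^h\bU_A$ for some $h$ and some principally polarised $A$ (Theorem \ref{top}). The same construction gives a negative answer to the question of Ding and Xiao (Corollary \ref{aut}).
\end{itemize}

We do not classify the types with small multiplicities, and we make no attempt to optimise the constants.

Our starting point is the crystalline description of $\bU_A$ in \cite{GSY}. For Dieudonn\'e modules defined over $\F_p$, we turn it into a tensor product over the commutative ring $\Z_p[x,y]/(xy-p)$. In Section \ref{S3} we construct modules which, when tensored with the minimal modules of Oort, produce Witt groups of one prescribed length and otherwise only copies of $\Ga$. Theorem \ref{additive} is proved by computing the map $\bU_A[p]\to\bU_A/p$ in a basis given by Kraft's circular words. Similar chains of basis vectors are used to count dimensions in \cite{Va,DX,GSY}, and Bockstein maps are used in low dimensions in \cite{Ya}. The idea of realising a multiple of a numerical type rather than the type itself is familiar from the theory of Betti tables \cite{ES}.

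\section{Preliminaries}

\subsection{Notation}

Let $W=W(k)$, with Frobenius $\si$. Unipotent groups are always commutative and quasi-algebraic, and $\sim$ means `isogenous to'. For a connected unipotent group $\bG$ we write $m_j(\bG)$ for the multiplicity of $\bW_j$. We have
$$\dim(\bG/p^n)=\dim(\bG[p^n])=\sum_j\min(j,n)\,m_j(\bG).$$
Since $\bG[p]\cap p^{j-1}\bG\cong\bG[p^j]/\bG[p^{j-1}]$, it follows that
\begin{equation}\label{ulm}
m_j(\bG)=\dim\big((\bG[p]\cap p^{j-1}\bG)/(\bG[p]\cap p^j\bG)\big).
\end{equation}

Dieudonn\'e modules are contravariant and free of finite rank over $W$. For an F-crystal $L$ put $\phi=F/p$ and $\Nyg L=\{v\in L: \phi(v)\in L\}$. We use the following facts from \cite{GSY}.

\smallskip

(a) The group $\bU_L=\Coker[\phi-1\colon\Nyg L\to L]$ is connected and unipotent. If $M=\Hcris(A/W)$, then $\bU_A=\bU_{\wedge^2M}$ (Prop.~1.1, Cor.~1.7, Def.~1.8).

(b) For Dieudonn\'e modules $M$ and $N$ we have $\Nyg(M\otimes N)=VM\otimes N+M\otimes VN$, and the map $\Nyg(M\otimes M)\to\Nyg(\wedge^2M)$ is onto (Lemma 2.2).

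(c) We have $\dim(\bU_A)\le g(g-1)/2$, where $g=\dim(A)$ (Thm.~3.1). Adding to $M$ a direct summand with slopes $0$ and $1$ does not change $\bU_{\wedge^2M}$ (Cor.~2.12, 2.13). In particular, $\bU_A$ does not change when $A$ is multiplied by an ordinary elliptic curve.

\smallskip

The next lemma is standard.

\begin{lem}\label{realise}
{\rm (i)} Every Dieudonn\'e module with a symmetric Newton polygon is isomorphic to $\Hcris(A/W)$ for an abelian variety $A$.

{\rm (ii)} If all slopes of $M$ are less than $1/2$, then $M\oplus M^\vee$ is isomorphic to $\Hcris(A/W)$ for a principally polarised abelian variety $A$.
\end{lem}
{\em Proof.} Every symmetric Newton polygon is that of a principally polarised abelian variety $B$ over $k$, see \cite{Oo0}. Each lattice in $\Hcris(B/W)[1/p]$ stable under $F$ and $V$ comes from an abelian variety $A$ related to $B$ by isogenies of $p$-power degree. If the lattice is self-dual, the polarisation of $B$ induces a principal polarisation of $A$. Now (i) follows from the Dieudonn\'e--Manin classification. In (ii), the parts of $\Hcris(B/W)[1/p]$ of slopes $<1/2$ and $>1/2$ are isotropic and dual to each other. We embed $M$ as a lattice in the first and take the dual lattice in the second. \hfill$\Box$

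\subsection{Dieudonn\'e modules defined over $\F_p$}

Put
$$S=\Z_p[x,y]/(xy-p),\qquad R=\Z_p[z]_{(p)}.$$
Thus $R$ is a discrete valuation ring with uniformiser $p$ and residue field $\F_p(z)$. By a {\em lattice} we shall mean an $S$-module $M$ which is free of finite rank over $\Z_p$. It defines a Dieudonn\'e module $M\otimes W$ with $F=x\otimes\si$ and $V=y\otimes\si^{-1}$, whose slopes are the valuations of the eigenvalues of $x$. We write $M_R=M\otimes_{\Z_p}R$, and denote by $M^\iota$ the lattice obtained by interchanging $x$ and $y$. This replaces each slope $\lambda$ by $1-\lambda$.

For an F-crystal $L$ over $\F_p$, such as $M\otimes_{\Z_p} N$ or $\wedge^2M$, define
$$E(L)=\Coker[z\phi-1\colon(\Nyg L)_R\to L_R].$$
The following is a commutative version of \cite[Lemma 2.2]{Ya}.

\begin{lem}\label{smith}
We have $E(L)\cong\bigoplus_j(R/p^j)^{m_j}$, where $m_j=m_j(\bU_{L\otimes W})$.
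\end{lem}
{\em Proof.} In bases of $\Nyg L$ and $L$, the map $z\phi-1$ is a square matrix $\Theta(z)$ over $\Z_p[z]$, say of size $d$, and $\det\Theta(0)\neq0$. The group $\bU_{L\otimes W}/p^n$ is the cokernel of $\Theta(\si)$ on $\bW_n^d$. Clearing denominators in the Smith normal form over $R$, we get
$$\Theta_1\Theta\Theta_2=f\cdot{\rm diag}(p^{\nu_1},\ldots,p^{\nu_d}),$$
where $\Theta_1,\Theta_2$ are matrices over $\Z_p[z]$, and the polynomials $f$, $\det\Theta_1$, $\det\Theta_2$ are non-zero modulo $p$. A polynomial in $\si$ which is non-zero modulo $p$ is an isogeny of $\bW_n$, because it is an isogeny of each $p^i\bW_n/p^{i+1}\bW_n\cong\Ga$. Hence $\Theta_1(\si)$ and $\Theta_2(\si)$ are isogenies too, and $\dim(\bU_{L\otimes W}/p^n)=\sum_i\min(\nu_i,n)$ for all $n$. \hfill$\Box$

\medskip

On $M\otimes N$ we write $x_1=x\otimes1$, $x_2=1\otimes x$, and similarly for other operators. Put $E(M,N)=E(M\otimes N^\iota)$.

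\begin{lem}\label{tensor}
Let $M$ and $N$ be lattices.

{\rm (i)} $E(M\otimes N)$ is the largest quotient of $(M\otimes N)_R$ on which $y_1=zx_2$ and $y_2=zx_1$. The module $E(\wedge^2M)$ is the quotient of $E(M\otimes M)$ by the span of the elements $m\otimes m$, $m\in M$.

{\rm (ii)} $E(M,N)=M\otimes_SN_R$, where $x,y\in S$ act on $N_R$ as $z^{-1}x$ and $zy$. So if $M$ is the cokernel of a matrix $\Theta(x,y)$ on $S^d$, then $E(M,N)$ is the cokernel of $\Theta(z^{-1}x,zy)$ on $N_R^d$.

{\rm (iii)} There are isomorphisms of $R$-modules $E(M^\iota\otimes N^\iota)\simeq E(M\otimes N)$, $E(\wedge^2M^\iota)\simeq E(\wedge^2M)$ and $E(N,M)\simeq E(M,N)$.
\end{lem}
{\em Proof.} We have $\phi(ym\otimes n)=m\otimes xn$ and $\phi(m\otimes yn)=xm\otimes n$. So (i) follows from (b), and (ii) is (i) applied to $M$ and $N^\iota$. Interchanging $x$ and $y$ in both factors has the same effect on the relations in (i) as the automorphism $z\mapsto z^{-1}$ of $R$. This preserves elementary divisors, whence (iii). \hfill$\Box$

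\medskip

Let us call a lattice $M$ {\em gentle} if $yM\subset xM$. Then $w=y/x$ is an endomorphism of $M$, and the $a$-number $a(M)=\dim_{\F_p}(M/xM)$ is the sum of the slopes of $M$.

\begin{lem}\label{gentle}
If $M$ and $N$ are gentle, then
$$E(M\otimes N)\cong(R/p)^{a(M)a(N)},\qquad E(\wedge^2M)\cong(R/p)^{a(M)(a(M)-1)/2}.$$
\end{lem}
{\em Proof.} On $E(M\otimes N)$ we have $x_1w_1=zx_2$ and $x_2w_2=zx_1$, so that $(z^2-w_1w_2)x_1=0$. The operator $z^2-w_1w_2$ is invertible on $(M\otimes N)_R$, since its determinant is a monic polynomial in $z$. Hence $x_1$, $x_2$, $y_1$, $y_2$ act as zero, and $E(M\otimes N)=(M/xM\otimes N/xN)_R$. By Lemma \ref{tensor} (i) we then get $E(\wedge^2M)=(\wedge^2(M/xM))_R$. \hfill$\Box$

\section{The additive group is an isogeny factor of $\bU_A$}

The aim of this section is the following theorem. Here $M$ need not be defined over $\F_p$.

\begin{theo}\label{additive}
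Let $M$ be a Dieudonn\'e module over $k$ such that $\bU_{\wedge^2M}\neq0$. Then $m_1(\bU_{\wedge^2M})\ge1$.
\end{theo}

\subsection{Peaks and valleys}

By Kraft's classification \cite{Kr}, see also \cite{PU}, the space $M/pM$ has a basis $(\bar e_i)_{i\in I}$ for which there are a permutation $\pi$ of $I$ and a function $\epsilon\colon I\to\{0,1\}$ with
$$F\bar e_i=\bar e_{\pi i}\ \text{ if }\epsilon_i=0,\qquad V\bar e_{\pi i}=\bar e_i\ \text{ if }\epsilon_i=1.$$
Choose lifts $\tilde e_i\in M$. Put $e_i=\tilde e_i$ if $\epsilon_i=0$, and $e_i=V\tilde e_{\pi i}$ if $\epsilon_i=1$. Then $(e_i)$ is a basis of $M$, and $Fe_i=p^{\epsilon_i}e'_{\pi i}$ with $e'_j\equiv e_j\bmod p$ for all $j$.

Let $L=\wedge^2M$. For a two-element subset $\alpha=\{i,j\}$ of $I$, taken in some fixed order, put $v_\alpha=e_i\wedge e_j$, $v'_\alpha=e'_i\wedge e'_j$ and $\eta_\alpha=\epsilon_i+\epsilon_j-1$. Then
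\begin{equation}\label{phi}
\phi(v_\alpha)=\pm p^{\eta_\alpha}v'_{\pi\alpha},\qquad v'_\alpha\equiv v_\alpha\bmod p.
\end{equation}
Thus $\Nyg L$ has a basis consisting of the $pv_\alpha$ with $\eta_\alpha=-1$ and the $v_\alpha$ with $\eta_\alpha\ge0$.

A sequence $\alpha,\pi\alpha,\ldots,\pi^s\alpha$ with $s\ge1$ will be called a {\em peak} if the values of $\eta$ on it are $1,0,\ldots,0,-1$, and a {\em valley} if they are $-1,0,\ldots,0,1$. There may be no zeros. We say that $\alpha$ is {\em isolated} if $\eta_\alpha\neq0$ and the nearest non-zero values of $\eta$ before and after $\alpha$ in its orbit both equal $-\eta_\alpha$.

\begin{lem}\label{nopeak}
If there are no peaks, then $\bU_L=0$.
\end{lem}
{\em Proof.} By (\ref{phi}), the map $\phi-1\colon\Nyg L/p\,\Nyg L\to L/pL$ is a direct sum of maps indexed by the orbits of $\pi$. On each orbit we have either $\eta\ge0$ or $\eta\le0$ throughout. In the first case the map induced by the inclusion is bijective, and in the second the map induced by $\phi$ is bijective. So each summand is a bijection followed by $1-\psi$, where $\psi$ is a $\si$-linear or $\si^{-1}$-linear endomorphism. Such a map is onto, as $k$ is algebraically closed. Hence $\bU_L=p\bU_L$, and so $\bU_L=0$. \hfill$\Box$

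\medskip

To a peak $\gamma_0,\ldots,\gamma_t$ we attach the homomorphism
\begin{equation}\label{lambda}
\lambda\colon L\to\Ga,\qquad \sum c_\alpha v_\alpha\mapsto\sum_{l=1}^t\pm\,\bar c_{\gamma_l}^{\;p^{t-l}},
\end{equation}
where the bar denotes reduction modulo $p$. If $\xi=\sum c_\alpha v_\alpha\in\Nyg L$, then $\bar c_{\gamma_t}=0$. Modulo $p$, the $\gamma_l$-coordinate of $\phi(\xi)$ is $0$ for $l=1$ and $\pm\bar c_{\gamma_{l-1}}^{\;p}$ for $2\le l\le t$. So we can choose the signs in (\ref{lambda}) successively so that $\lambda(\phi(\xi))=\lambda(\xi)$ for all $\xi\in\Nyg L$. Then $\lambda$ factors through $\bU_L/p$.

\begin{lem}\label{bockstein}
If some $\alpha$ is isolated, then $m_1(\bU_L)\ge1$.
\end{lem}
{\em Proof.} There are a peak $\gamma_0,\ldots,\gamma_t$ and a valley $\alpha_0,\ldots,\alpha_s$ such that $\gamma_t=\alpha_0$ or $\alpha_s=\gamma_0$. For $u\in k$, with Teichm\"uller lift $[u]$, put
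$$\xi(u)=p[u]v_{\alpha_0}+\sum_{l=1}^s\pm[u]^{p^l}v_{\alpha_l}\in\Nyg L.$$
By (\ref{phi}), for a suitable choice of signs we have
$$(\phi-1)\xi(u)=-p[u]v_{\alpha_0}+\sum_{l=1}^s\pm[u]^{p^l}(v'_{\alpha_l}-v_{\alpha_l})\pm p[u]^{p^{s+1}}v'_{\pi\alpha_s}.$$
This equals $p\beta(u)$ for some $\beta(u)\in L$, so the class of $\beta(u)$ lies in $\bU_L[p]$. Modulo $p$ we have
$$\beta(u)\equiv-uv_{\alpha_0}+\sum_{l=1}^su^{p^l}b_l\pm u^{p^{s+1}}v_{\pi\alpha_s},$$
where the $b_l\in L/pL$ do not depend on $u$. Hence $\lambda(\beta(u))$ is a polynomial in $u$. If $\gamma_t=\alpha_0$, the coefficient of $u$ is $\pm1$. If $\alpha_s=\gamma_0$, then $\pi\alpha_s=\gamma_1$ and the coefficient of $u^{p^{s+t}}$ is $\pm1$. In both cases $\lambda$ maps $\bU_L[p]$ onto $\Ga$. Since $\lambda$ kills $p\bU_L$, the lemma follows from (\ref{ulm}). \hfill$\Box$

\subsection{Circular words}

The values of $\epsilon$ on a cycle of $\pi$ form a circular word in the letters $0$ and $1$. A {\em run} is a maximal block of equal letters in a non-constant word.

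\begin{lem}\label{words}
If there is a peak, then some $\alpha$ is isolated.
\end{lem}
{\em Proof.} If $i$ lies in a constant word, then $\eta$ does not take both values $\pm1$ on the orbit of $\{i,j\}$. So there is a non-constant word. Let $\tau$ be a run of maximal length among the runs of all words. Interchanging the two letters only changes the sign of $\eta$, so we may assume that $\tau$ consists of zeros.

Let $\rho$ and $\rho'$ be runs of ones. Let $i$ be the last position of $\rho$ and $j$ the first position of $\rho'$. We claim that $\{i,j\}$ is isolated provided that

\smallskip

(1) $i\neq j$;

(2) the run following $\rho$ has length at least $|\rho'|$;

(3) the run preceding $\rho'$ has length at least $|\rho|$.

\smallskip

\noindent Indeed, $\eta_{\{i,j\}}=1$. By (2), the next $|\rho'|$ values of $\eta$ along the orbit are $0,\ldots,0,-1$. By (3), the preceding $|\rho|$ values are $-1,0,\ldots,0$.

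Take for $\rho$ the run preceding $\tau$, and for $\rho'$ the run following $\tau$. Then (2) and (3) hold. Condition (1) holds unless $\rho=\rho'$ is a single letter, that is, unless the word is $10\cdots0$. In that case $\eta\le0$ on all pairs contained in this word. As there is a peak, there must be a second non-constant word. We keep $\rho$ and take for $\rho'$ any run of ones in the second word. Then (1) is clear, (2) holds by the maximality of $\tau$, and (3) holds because $|\rho|=1$. \hfill$\Box$

\medskip

Theorem \ref{additive} follows from Lemmas \ref{nopeak}, \ref{words} and \ref{bockstein}.

\begin{rem}\label{small}{\rm
Not every type with $m_1\neq0$ occurs. Let $A$ have dimension $g$ and $p$-rank $f<g$, and let $r=\dim(\bU_A/p)$. The maps (\ref{lambda}) of different peaks involve disjoint sets of coordinates, so $r$ is at least the number of peaks. This is also the number of valleys, so we may again assume that a longest run $\tau$ consists of zeros. Let $i$ be the position preceding $\tau$. The non-constant words contain $g-f$ ones, and for each of them at a position $j\neq i$ there is a peak starting at $\{i,j\}$. Thus $r\ge g-f-1$. Applying (c) to the local-local part of $M$, we obtain $\dim(\bU_A)\le r(r+1)/2$, an inequality proved in \cite[Cor.~4.7]{GSY} for principally polarised $A$ and $p\neq2$. For example, $(\Ga\times\bW_e)^n$ does not occur if $1\le n<e/2$.
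}\end{rem}

\section{Abelian varieties with prescribed $\bU_A$}\label{S3}

\subsection{Two families of lattices}

For integers $u\ge1$ and $n\ge2u$, let
$$N_{u,n}=\Z_p[\varpi]/(\varpi^n-p),\qquad x=\varpi^u,\quad y=\varpi^{n-u}.$$
This is a gentle lattice of rank $n$ and slope $u/n$. Lattices of this shape give the minimal $p$-divisible groups of \cite{Oo}. We write $P=N_{1,3}=S/(y-x^2)$.

Now let $n\ge3u$. Let $\Gamma$ be the companion matrix, with entries in $\Z[x]$, of the monic polynomial
$$f(w)=(w-x)^{2u-1}(w^u-x^{n-2u}),$$
and define
$$M_{u,n}=\Coker[y-x\Gamma\colon S^{3u-1}\to S^{3u-1}].$$
The exponent $2u-1$ is chosen so that the valuation (\ref{val}) below comes out exactly right.

\begin{lem}\label{slopes}
The $S$-module $M_{u,n}$ is a gentle lattice, with the same slopes and multiplicities as $N_{u,n}\oplus P^{2u-1}$.
\end{lem}
{\em Proof.} We have $\det(y-x\Gamma)=(y-x^2)^{2u-1}(y^u-x^{n-u})$. The quotient of $S$ by each factor is finite over $\Z_p$, hence so is $M_{u,n}$. The determinant is not a zero divisor in $S/p=\F_p[x,y]/(xy)$, so $M_{u,n}$ has no $p$-torsion. It is gentle by definition. Finally, $S[1/p]=\Q_p[x,x^{-1}]$, and up to a unit of this ring the determinant is $(x^3-p)^{2u-1}(x^n-p^u)$. So this is the characteristic polynomial of $x$ on $M_{u,n}$. \hfill$\Box$

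\begin{prop}\label{key}
Let $n\ge3u$ and $n'\ge3u'$. Then $E(P,N_{u',n'})\cong(R/p)^{2u'}$, and
$$E(M_{u,n},N_{u',n'})\cong(R/p)^{(3u-2)u'}\oplus
\begin{cases}(R/p^u)^{n'}&\text{if }n'/u'\le n/u,\\ (R/p)^{nu'}&\text{if }n'/u'\ge n.\end{cases}$$
\end{prop}
{\em Proof.} The ring $\O=R[\varpi]/(\varpi^{n'}-p)$ is a discrete valuation ring with residue field $\F_p(z)$. Let $v$ be its valuation, with $v(\varpi)=1$. As an $R$-module, $\O/\varpi^l$ is isomorphic to $(R/p)^l$ for $l\le n'$, and to $(R/p^u)^{n'}$ for $l=un'$.

In the notation of Lemma \ref{tensor} (ii), the ring $S$ acts on $(N_{u',n'})_R=\O$ by
$$x\mapsto z^{-1}\varpi^{u'},\qquad y\mapsto z\varpi^{n'-u'}.$$
For the rest of the proof $x$ and $y$ denote these elements of $\O$, and $w=y/x=z^2\varpi^{n'-2u'}$. Different powers of $z$ cannot cancel in the residue field. Therefore
$$v(w-x)=u',\qquad v(w^u-x^{n-2u})=\min(un',nu')-2uu',$$
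and so
\begin{equation}\label{val}
v(xf(w))=\min(un',nu').
\end{equation}
The module $E(P,N_{u',n'})$ is $\O/x(w-x)=\O/\varpi^{2u'}$. The module $E(M_{u,n},N_{u',n'})$ is the cokernel of $x(w-\Gamma)$ on $\O^{3u-1}$. Since $\Gamma$ is a companion matrix, $w-\Gamma$ is equivalent over $\O$ to ${\rm diag}(1,\ldots,1,f(w))$. So the cokernel is $(\O/x)^{3u-2}\oplus\O/xf(w)$, and the result follows from (\ref{val}). \hfill$\Box$

\begin{exa}{\rm
The lattice $M_{3,9}$ has rank $24$ and slope $1/3$. By Lemma \ref{realise}, $M_{3,9}\oplus(P^8)^\iota$ comes from an abelian variety $A$ of dimension $24$. By Lemma \ref{gentle}, the exterior squares of the two summands each contribute $\Ga^{28}$ to $\bU_A$. By Proposition \ref{key}, their tensor product contributes $(\Ga^7\times\bW_3^3)^8$. Thus $\bU_A\sim\Ga^{112}\times\bW_3^{24}$. The dimension $184$ agrees with \cite[Thm.~3.1]{GSY}.
}\end{exa}

\begin{prop}\label{family}
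Let $(u_i,n_i)$ be a finite family of pairs of positive integers whose ratios $q_i=n_i/u_i$ are at least $3$. Assume that
\begin{equation}\label{sep}
q_l>q_i\quad\text{implies}\quad q_l\ge n_i.
\end{equation}
Put $t_0=\sum_i(2u_i-1)$. Let $t\ge t_0$ and $d\ge0$ be integers, and put $c=t+\sum_iu_i$. Then there is an abelian variety $A$ of dimension $3t+\sum_in_i+d$ such that
$$\bU_A\sim\Ga^{X+d(d-1)/2+2cd}\times\prod_i\bW_{u_i}^{h_i},\qquad h_i=3t+\sum_{l:\,q_l\le q_i}n_l,$$
where
$$X=c(c-1)+c\Big(2(t-t_0)+\sum_i(3u_i-2)\Big)+\sum_{i,l:\,q_i<q_l}n_iu_l.$$
\end{prop}
{\em Proof.} Put
$$M=P^{t-t_0}\oplus\bigoplus_iM_{u_i,n_i},\qquad N=P^t\oplus\bigoplus_iN_{u_i,n_i},\qquad Z=N_{1,2}^d.$$
These lattices are gentle, and $Z^\iota=Z$. By Lemma \ref{slopes}, $M$ and $N$ have the same Newton polygon, of height $3t+\sum n_i$, and $a(M)=a(N)=c$. So $M\oplus Z\oplus N^\iota$ has a symmetric Newton polygon, and it comes from an abelian variety $A$ of the stated dimension. Its exterior square is
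$$\wedge^2(M\oplus Z)\ \oplus\ \wedge^2N^\iota\ \oplus\ (Z^\iota\otimes N^\iota)\ \oplus\ (M\otimes N^\iota).$$
By Lemmas \ref{tensor} (iii) and \ref{gentle}, the first three terms contribute only copies of $\Ga$. Their number is
$$\binom{c+d}2+\binom c2+cd=c(c-1)+d(d-1)/2+2cd.$$
By (\ref{sep}), Proposition \ref{key} applies to every pair of summands of $M$ and $N$. Adding up the contributions, and using Lemma \ref{smith}, gives the result. \hfill$\Box$

\subsection{Types with large multiplicities}

\begin{theo}\label{main}
For every $e\ge1$ there is a constant $C\ge1$, independent of $k$, with the following property. Let $m_1\ge1$ and $m_2,\ldots,m_e\ge0$ be integers with sum $r$. Suppose that the integer $g$ and all the non-zero $m_j$ are at least $Cr/\sqrt{m_1}$. Then there is an abelian variety $A$ of dimension $g$ over $k$ such that $\bU_A\sim\prod_{j=1}^e\bW_j^{m_j}$.
\end{theo}
{\em Proof.} We apply Proposition \ref{family} to a family made of two groups of pairs. The pairs of the first group have a common ratio and produce the multiplicities approximately. Those of the second group have rapidly increasing ratios and correct the errors.

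All implied constants in this proof depend only on $e$. We shall choose a large integer $K$ depending on $e$, and then $C$ large in terms of $e$ and $K$. Put
$$B=K\lceil r/\sqrt{m_1}\rceil,\qquad\Lambda=2e+4.$$
Since $r\ge m_1$, we have $B\ge K\sqrt{m_1}$ and $r/B\le\sqrt{m_1}/K$. By assumption, $g$ and the non-zero $m_j$ are at least $CB/(2K)$. Let $j_1,\ldots,j_\kappa$ be the indices $j\ge2$ with $m_j\neq0$, and put
$$b_\nu=\lfloor m_{j_\nu}/B\rfloor-\Lambda^\nu,\qquad\nu=1,\ldots,\kappa.$$
These integers are positive if $C$ is large. The first group consists of one pair $(1,q)$ and, for each $\nu$, of $b_\nu$ pairs $(j_\nu,j_\nu q)$. The second group consists of the pairs
$$(j_1,n_1),\ \ldots,\ (j_\kappa,n_\kappa),\ (1,n_{\kappa+1}).$$
It remains to choose $q$, $t$, the $n_\nu$ and $d$.

\medskip

\noindent{\bf Step 1}: {\em the choice of $q$ and $t$.} Put $s=1+\sum_\nu j_\nu b_\nu$. Then $s\le1+e\sqrt{m_1}/K$ and $t_0\le2s+e^2$. So $B\ge3t_0+3s$ if $K$ is large. Put
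$$q=\lfloor(B-3t_0)/s\rfloor,\qquad t=\lfloor(B-qs)/3\rfloor,\qquad B'=3t+qs.$$
Then $q\ge3$, $t_0\le t\le t_0+s/3$ and $B-2\le B'\le B$. It follows that
$$c=O(s)=O(1+\sqrt{m_1}/K).$$

\medskip

\noindent{\bf Step 2}: {\em the multiplicities $m_j$ for $j\ge2$.} Put $\tau_0=0$, and for $1\le\nu\le\kappa$ put
$$\tau_\nu=m_{j_\nu}-(b_\nu+1)B',\qquad n_\nu=\tau_\nu-\tau_{\nu-1}.$$
Since $0\le(b_\nu+1)(B-B')\le2s\le B$, we have $|\tau_\nu-\Lambda^\nu B|\le B$. Hence $n_1>eB$, and for $1\le\nu<\kappa$
$$n_{\nu+1}\ge(\Lambda^{\nu+1}-\Lambda^\nu-2)B>e(\Lambda^\nu+1)B\ge en_\nu.$$
Let $n_{\kappa+1}$ be any integer $\ge\Lambda^eB$. It exceeds $B$, and it exceeds $en_\kappa$ if $\kappa\ge1$. The second entries of the pairs of the first group are at most $qs\le B$. So the ratio of each pair of the second group is larger than the second entry of every earlier pair, and (\ref{sep}) holds.

In Proposition \ref{family} we now have $h_i=B'$ for the pairs of the first group, and $h_i=B'+n_1+\ldots+n_\nu$ for the $\nu$-th pair of the second group. Thus
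$$m_{j_\nu}(\bU_A)=b_\nu B'+B'+\tau_\nu=m_{j_\nu},$$
and no other $\bW_j$ with $j\ge2$ appears.

\medskip

\noindent{\bf Step 3}: {\em the multiplicity $m_1$.} We have
$$m_1(\bU_A)=Y+n_{\kappa+1}+d(d-1)/2+2cd,\qquad Y=X+2B'+\tau_\kappa,$$
and $Y$ depends neither on $n_{\kappa+1}$ nor on $d$. Since $c=(t-t_0)+\sum_i(3u_i-1)$, we have $X\le3c^2+e^2(B'+\tau_\kappa)$. Therefore
$$Y+\Lambda^eB=O(m_1/K^2)+O(B).$$
We fix $K$ so that the first term is at most $m_1/2$. If $C$ is large, the second term is also at most $m_1/2$. So there is a largest $d\ge0$ for which
$$n_{\kappa+1}:=m_1-Y-d(d-1)/2-2cd$$
is at least $\Lambda^eB$. With these choices $m_1(\bU_A)=m_1$.

\medskip

\noindent{\bf Step 4}: {\em the dimension.} We have $d\le1+\sqrt{2m_1}=O(B)$ and $c=O(B)$. The maximality of $d$ gives $n_{\kappa+1}<\Lambda^eB+d+2c$. Hence
$$\dim(A)=B'+\tau_\kappa+n_{\kappa+1}+d=O(B),$$
which is at most $g$ if $C$ is large. By (c), we reach dimension $g$ by multiplying $A$ by ordinary elliptic curves. \hfill$\Box$

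\subsection{Classification results}

\begin{cor}
Let $\bG\neq0$ have type $(m_1,\ldots,m_e)$, and let $C$ be as in Theorem \ref{main}. Suppose that every non-zero $m_j$ is at least $Cr^{2/3}$. Then $\bG$ is isogenous to some $\bU_A$ if and only if $m_1\neq0$.
\end{cor}
{\em Proof.} If $m_1\ge r^{2/3}$, then $r/\sqrt{m_1}\le r^{2/3}$. Apply Theorems \ref{additive} and \ref{main}. \hfill$\Box$

\begin{cor}\label{powers}
For a connected unipotent group $\bG\neq0$ the following are equivalent:

{\rm (i)} $\Ga$ is an isogeny factor of $\bG$;

{\rm (ii)} $\bG^n\sim\bU_A$ for some $n\ge1$ and some abelian variety $A$;

{\rm (iii)} for all large $n$ there is an abelian variety $A$ with $\bG^n\sim\bU_A$.

\noindent When they hold, the least dimension of $A$ in {\rm (iii)} lies between $\sqrt n$ and $C'\sqrt n$, where $C'$ depends only on $\bG$.
\end{cor}
{\em Proof.} Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{additive}. Assume (i). For $\bG^n$, the quantity $r/\sqrt{m_1}$ is a constant times $\sqrt n$, while the non-zero multiplicities are at least $n$. So Theorem \ref{main} gives (iii) and the upper bound. The lower bound follows from (c). \hfill$\Box$

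\begin{cor}\label{abstract}
Let $\Sigma$ be a non-empty finite set of positive integers. There exist an abelian variety $A$ over $k$ and a finite group $\Phi$ with an isomorphism of abstract groups
$$\Br(A)/\Br(A)_{\rm div}\simeq\Phi\oplus\bigoplus_{j\in\Sigma}W_j(k)$$
if and only if $1\in\Sigma$. Every non-zero group $\Br(A)/\Br(A)_{\rm div}$ is of this form.
\end{cor}
{\em Proof.} The group $\bU_A(k)$ has finite exponent, so it is a direct sum of cyclic groups. The number of summands $\Z/p^j$ is the $\F_p$-dimension of the group of $k$-points of the subquotient in (\ref{ulm}). This number is finite if $m_j(\bU_A)=0$, and is the cardinality of $k$ otherwise. Since $W_j(k)$ is a free $\Z/p^j$-module whose rank is the cardinality of $k$, the group $\bU_A(k)$ has the stated form precisely for $\Sigma=\{j:m_j(\bU_A)\neq0\}$. Now apply Theorem \ref{additive}, and Corollary \ref{powers} to $\prod_{j\in\Sigma}\bW_j$. \hfill$\Box$

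\begin{cor}
Fix $e\ge1$. The number of isogeny classes of groups $\bU_A$ killed by $p^e$, where $\dim(A)=g$, lies between two positive constant multiples of $g^{2e}$.
\end{cor}
{\em Proof.} The upper bound follows from (c). Put $\delta=(2eC)^{-2}$. If all $m_j$ lie between $\delta g^2$ and $2\delta g^2$, then $Cr/\sqrt{m_1}\le g$. So Theorem \ref{main} applies to all these types once $g\ge1/\delta$. \hfill$\Box$

\section{Principally polarised abelian varieties}

Suppose that a lattice $M$ is a direct sum of local complete intersection $\Z_p$-algebras, on which $x$ and $y$ act by multiplication. These algebras are Gorenstein, so $\Hom(M,\Z_p)\simeq M$ as $S$-modules, and hence $M^\vee\simeq M^\iota$. If the slopes of $M$ are less than $1/2$, then Lemmas \ref{realise} (ii), \ref{smith} and \ref{tensor} (iii) give a principally polarised abelian variety $A$ such that the type of $\bU_A$ is given by the elementary divisors of
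\begin{equation}\label{ppsum}
E(\wedge^2M)^2\oplus E(M,M).
\end{equation}
One such algebra is $Q_{u,n}=S/(y^u-x^n)$ for $n>u\ge1$. It has basis $x^n,\ldots,x,1,y,\ldots,y^{u-1}$ and slope $u/(n+u)$.

\subsection{Types without gaps}

\begin{lem}\label{Q}
In this lemma $u,u',u_i$ lie between $1$ and $e$, and $n,n',n_i$ are greater than $e$.

{\rm (i)} Let $M=\bigoplus_iQ_{u_i,n_i}$. Then $E(M\otimes M)$ is killed by $p^e$, and the isomorphism class of $E(\wedge^2M)$ does not depend on the $n_i$.

{\rm (ii)} Suppose that $n>en'$, or that $u=u'$ and $n\ge n'$. Then
$$E(Q_{u,n},Q_{u',n'})\cong(R/p^u)^{n'-u+1}\oplus E_0,$$
where $E_0$ is killed by $p^{u-1}$ and depends only on $u$ and $u'$. If $u=u'$, then $R/p^j$ is a direct summand of $E_0$ for $1\le j<u$.
\end{lem}
{\em Proof.} Write $Q'=(Q_{u',n'})_R$. This is a local ring with residue field $\F_p(z)$, whose maximal ideal contains $x$ and $y$.

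(i) By Lemma \ref{tensor} (ii), $E(Q_{u,n}\otimes Q_{u',n'})=Q'/(z^ux^u-z^{-n}y^n)$. In $Q'$ we have $y^n=y^{n-u'}x^{n'}$, so this module is $Q'/x^u$. It is killed by $x^e$, and also by $y^{u'}=x^{n'}$. By the relations of Lemma \ref{tensor} (i), $E(M\otimes M)$ is thus killed by $x_1^e$, $x_2^e$, $y_1^e$, $y_2^e$. So it is killed by $p^e$, and both $E(M\otimes M)$ and $E(\wedge^2M)$ depend only on $M/(x^e,y^e)M=\bigoplus_iS/(x^e,y^{u_i})$.

(ii) The module in question is $Q'/(z^uy^u-z^{-n}x^n)$. If $n>en'$, then $x^n=x^{n-un'}y^{uu'}$. If $u=u'$, then $x^n=x^{n-n'}y^u$. In both cases $z^uy^u-z^{-n}x^n$ is $y^u$ times a unit, so the module is $Q'/y^u$. Up to scalars, $y$ permutes the basis of $Q'$ cyclically, with $n'$ consecutive scalars equal to $p$ and the other $u'$ equal to $1$. The elementary divisors of $y^u$ are the products of $u$ cyclically consecutive scalars. Exactly $n'-u+1$ of them equal $p^u$. The others do not depend on $n'$, and include $p,\ldots,p^{u-1}$ if $u=u'$. \hfill$\Box$

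\begin{theo}\label{pp}
For every $e\ge1$ there is a constant $C$ with the following property. If $m_j\ge C$ for $j=1,\ldots,e$, then $\prod_{j=1}^e\bW_j^{m_j}$ is isogenous to $\bU_A$ for a principally polarised abelian variety $A$ over $k$.
\end{theo}
{\em Proof.} Order the indices $j_1,\ldots,j_e$ so that the numbers $\mu_\nu=m_{j_\nu}$ are non-decreasing. Put $\Lambda=5e$ and $K_\nu=\Lambda^{e-\nu}$. Consider
$$M=\bigoplus_{\nu=1}^e\big(Q_{j_\nu,n_\nu}^{K_\nu-1}\oplus Q_{j_\nu,n_\nu+\delta_\nu}\big),\qquad0\le\delta_\nu<K_\nu^2,$$
where
\begin{equation}\label{grow}
n_1>e,\qquad n_{\nu+1}>e(n_\nu+\delta_\nu).
\end{equation}
By Lemmas \ref{Q} and \ref{tensor} (iii), the module (\ref{ppsum}) is killed by $p^e$, and the multiplicity of $R/p^{j_\nu}$ in it is
\begin{equation}\label{mult}
K_\nu^2n_\nu+\delta_\nu+2K_\nu\sum_{i<\nu}(K_in_i+\delta_i)+\gamma_\nu.
\end{equation}
Here $\gamma_\nu$ depends only on $e$ and the chosen ordering, so $\gamma_\nu=O(1)$, with implied constants depending only on $e$.

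Define $n_\nu$ and $\delta_\nu$ successively, by division with remainder, so that (\ref{mult}) equals $\mu_\nu$. It remains to check (\ref{grow}) for large $C$. We claim that
$$\mu_\nu/2-O(1)\le K_\nu^2n_\nu\le\mu_\nu+O(1).$$
Indeed, if this holds for all $i<\nu$, then the term of (\ref{mult}) containing the sum is non-negative and at most
$$2\mu_\nu\sum_{i<\nu}\Lambda^{i-\nu}+O(1)\le\mu_\nu/2+O(1).$$
The claim follows by induction. It shows that $n_1>e$ for large $C$, and that
$$n_{\nu+1}-e(n_\nu+\delta_\nu)\ge(\Lambda^2/2-e)\,\mu_{\nu+1}/K_\nu^2-O(1),$$
which is positive for large $C$. \hfill$\Box$

\subsection{Types with gaps}

\begin{theo}\label{top}
Let $h\ge2$ and $\ell=h^2+h+1$. Let $\bG$ be a connected unipotent group killed by $p^{h-2}$. There is a principally polarised abelian variety $A$ over $k$ such that $p^h\bU_A\sim\bG^{2\ell}$ and $m_j(\bU_A)\neq0$ for $1\le j\le h$.
\end{theo}
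{\em Proof.} Put $Q=Q_{h,h^2+1}$. For $1\le j\le h-2$ put $a_j=h^2+h+j\ell$, so that $a_j\le h^3-2$. Define
$$T_j=\Z_p[x,w]/(x^{h+1}w-p,\ w^{a_j}-x^{h^2}),\qquad y=x^hw.$$
In this ring $x^{(h+1)a_j+h^2}=p^{a_j}$, so it is finite over $\Z_p$ and local. It is a complete intersection, hence free over $\Z_p$. Thus $T_j$ is a gentle lattice of slope less than $1/(h+1)$. We compute (\ref{ppsum}) for
$$M=Q\oplus\bigoplus_jT_j^{m_j(\bG)}.$$

\noindent{\bf Claim 1}. {\em $E(M\otimes M)$, and hence $E(\wedge^2M)$, is killed by $p^h$.}

For $T_i\otimes T_j$ this follows from Lemma \ref{gentle}, and for $Q\otimes Q$ from Lemma \ref{Q} (i). The module $E(Q\otimes T_j)$ is the quotient of $(T_j)_R$ by $z^hx^h-z^{-h^2-1}y^{h^2+1}$, which is $x^h$ times a unit.

\medskip

\noindent{\bf Claim 2}. {\em $E(Q,Q)$ is killed by $p^h$, and has a direct summand $R/p^j$ for each $j=1,\ldots,h$.}

This is Lemma \ref{Q} (ii).

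\medskip

\noindent{\bf Claim 3}. {\em $E=E(T_i,T_j)$ is killed by $p^h$.}

On $E$ we have $x_2=zx_1$ and $y_1=zy_2$, so $x_1^h(w_1-z^{h+1}w_2)=0$. Hence on $x_1^hE$ we have $w_1=z^{h+1}w_2$, and therefore
$$z^{(h+1)a_i}w_2^{a_i}=x_1^{h^2}=z^{-h^2}w_2^{a_j}.$$
The difference of the outer terms is $w_2^{\min(a_i,a_j)}$ times a unit of $(T_j)_R$. So $x_1^{h^2}$ kills $x_1^hE$. Since $p^h=x_1^{h^2+h}w_1^h$, the claim follows.

\medskip

\noindent{\bf Claim 4}. {\em If $E=E(Q,T_j)$, then $p^hE\cong(R/p^j)^\ell$.}

By Lemma \ref{tensor} (ii), $E=(T_j)_R/x^{h^2}(z^\ell w^h-x)$. As $x$ is not a zero divisor,
$$x^{h^2}E\cong(T_j)_R/(z^\ell w^h-x)=\O/(w^{a_j}-z^{\ell h^2}w^{h^3})=\O/w^{a_j},$$
where $\O=R[w]/(z^{\ell(h+1)}w^\ell-p)$ is a discrete valuation ring with uniformiser $w$. We have $p^h=x^{h^2}\cdot x^hw^h$, and $x^hw^h$ has valuation $h^2+h$ in $\O$. So $p^hE\cong\O/w^{j\ell}\cong(R/p^j)^\ell$.

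\medskip

Since $E(T_j,Q)\simeq E(Q,T_j)$, the four claims prove the theorem. \hfill$\Box$

\medskip

For a $p$-divisible group $D$, let $\gamma_D(n)$ be the dimension of the automorphism group scheme of $D[p^n]$. Gabber and Vasiu \cite[Thm.~1]{GV} proved that the differences $\gamma_D(n)-\gamma_D(n-1)$ are non-increasing. Ding and Xiao \cite{DX} asked whether they decrease strictly until they reach zero, and proved this when $D$ is given by a single circular word.

\begin{cor}\label{aut}
For every $h\ge4$ there is a $p$-divisible group $D$ over $k$ such that $\gamma_D(n)-\gamma_D(n-1)$ takes the same non-zero value for all $n$ with $h<n\le2h-2$.
\end{cor}
{\em Proof.} Let $D$ correspond to the lattice $M$ of the previous proof for $\bG=\bW_{h-2}$. The automorphism group scheme of $D[p^n]$ is open in the endomorphism scheme, so \cite[Prop.~2.4]{GSY} gives $\gamma_D(n)=\dim(\bU_{M^\vee\otimes M}[p^n])$. Thus $\gamma_D(n)-\gamma_D(n-1)$ is the number of summands $R/p^j$ of $E(M,M)$ with $j\ge n$. By Claims 2, 3 and 4, it equals $2\ell$ in the stated range. \hfill$\Box$

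\section{Open questions}

In Theorem \ref{pp} the multiplicities only have to exceed a constant, whereas in Theorem \ref{main} the lower bound grows with $r$. We do not know whether this difference is real.

\begin{ques}
Fix $e$. Does every type $(m_1,\ldots,m_e)$ with $m_1\neq0$ occur, provided that its non-zero entries exceed a constant depending only on $e$?
\end{ques}

By Theorem \ref{top}, for principally polarised $A$ the set of lengths of the Witt factors of $\bU_A$ can be the union of $\{1,\ldots,h\}$ and any subset of $\{h+1,\ldots,2h-2\}$. We have not found such examples with a gap in the lower half.

\begin{ques}
Let $A$ be principally polarised, and suppose that $m_e(\bU_A)\neq0$. Is $m_j(\bU_A)\neq0$ for all $j\le e/2$?
\end{ques}

\end{document}
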